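\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
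\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\myproof}{\noindent\textsc{Proof:}\ }
\newcommand{\myendproof}{\hspace*{\fill}{\bf\small Q.E.D.}\medskip}

\begin{document}

\title{Classification of Asymptotic Profiles for Nonlinear Schr\"odinger
Equations with a Zero Energy Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^3$ with a potential that has
two or more bound states and a resonance at zero energy. Such a resonance is
excluded in the classification theorems of Tsai--Yau, Soffer--Weinstein and
Cuccagna--Maeda. Under Fermi golden rule conditions we prove, for both signs of
the nonlinearity, that every solution which is small in $H^1$ either vanishes
locally, or converges to a nonlinear ground state, or converges to a nonlinear
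excited state. In the last two cases the remainder scatters. The focusing case
is the harder one, because the solution turns the resonance into an extra bound
state whose radius is not bounded a priori. For smooth localized data we prove
that vanishing solutions scatter and decay at the optimal rate $t^{-1/2}$.
Under the eigenvalue condition of Tsai and Yau, we also prove the rate
$t^{-1/2}$ for localized data in the other two cases.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{Sch}
i\pd_t\psi=H\psi+\la|\psi|^2\psi,\qquad H=-\Delta+V,\qquad \psi(0)=\psi_0,
\end{equation}
in $\R^3$, with a real decaying potential $V$ and $\la=\pm1$. The $L^2$ norm and
the energy
\[
\cH[\psi]=\int\tfrac12|\nabla\psi|^2+\tfrac12V|\psi|^2+\tfrac\la4|\psi|^4\,dx
\]
are conserved, so a solution that starts small in $H^1$ is global and stays
small. Let $e_0<\dots<e_K<0$ be the eigenvalues of $H$, with real normalized
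eigenfunctions $\phi_j$. From each of them bifurcates a family
$Q_j(n)=n\phi_j+O(n^3)$ of solutions of $HQ+\la|Q|^2Q=EQ$, with $E=e_j+O(n^2)$.
These are the nonlinear ground states if $j=0$ and the nonlinear excited states
if $j\ge1$.

Tsai and Yau \cite{TY} classified the small localized solutions when $K=1$ and
$e_0<2e_1$. Locally in space, such a solution tends to zero, to a ground state or
to an excited state, with the bounds $t^{-6/11}$, $t^{-1/2}$ and $t^{-1/2}$
respectively. They assume that zero is not a resonance of $H$. This gives the
integrable decay $t^{-3/2}$ of the linear flow, on which their proof rests. A
resonance is what one typically meets when a potential well is deepened to the
point where a new eigenvalue appears, and it slows the linear decay to
$t^{-1/2}$. Our goal is to prove the classification in this remaining case, for
any number and position of the eigenvalues and for data in the energy space.

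The assumptions need some notation. Let
$\cM=\{m\in\Z^{K+1}:\sum m_j=1\}$ and $\om_m=\sum m_je_j$, and let $\be_j$ be
the unit vectors. Write $m'\prec m$ if $|m_j'|\le|m_j|$ for all $j$, with at
least one strict inequality. Call $m\in\cM$ \emph{minimal} if no $m'\prec m$ in
$\cM$ has $\om_{m'}>0$. Let $\cN$ and $\cR$ be the sets of minimal indices with
$\om_m<0$ and $\om_m>0$ respectively. Put $\Phi^0_{\be_j}=\phi_j$, and for the
other minimal indices define recursively
\begin{equation}\label{Gm}
G_m=\la\sum\Phi^0_{m^1}\Phi^0_{m^2}\Phi^0_{m^3},\qquad
\Phi_m^0=-(H-\om_m)^{-1}G_m\quad\text{if }m\in\cN.
\end{equation}
The sum runs over $m^i\in\cN$ with $m^1+m^2-m^3=m$ and
$|m^1_j|+|m^2_j|+|m^3_j|=|m_j|$ for all $j$. For $\mu>0$ let
$\Gamma(G,\mu)=\Im\,(G,(H-\mu-i0)^{-1}G)\ge0$.

\medskip
\noindent{\bf Assumption A0}: $|V(x)|\le C(1+|x|)^{-5-\sigma}$ for some
$\sigma>0$. The eigenvalues of $H$ are $e_0<\dots<e_K<0$ with $K\ge1$, and they
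are simple. The numbers $\om_m$, $m\in\cM$, are distinct and nonzero. Zero is a
resonance: there is a bounded real function
$\ph=-(-\Delta)^{-1}V\ph\notin L^2$. We normalize it by
$\ph\sim(4\pi)^{-1/2}|x|^{-1}$ at infinity, that is, $\int V\ph=-\sqrt{4\pi}$.

\smallskip
\noindent{\bf Assumption A1}: Fermi golden rule. $\Gamma(G_m,\om_m)>0$ for
$m\in\cR$.

\smallskip
\noindent{\bf Assumption A2} (needed only if $\la=-1$): Fermi golden rule for
$\ph$. We have $\Gamma(\phi_j\ph^2,-e_j)>0$ for all $j$ and
$\Gamma(\phi_j\phi_l\ph,e_j-e_l)>0$ for $j>l$. Moreover $-e_j\ne\om_m$ for
$m\in\cR$.
\medskip

A1 is the condition of \cite{CM2}. If $K=1$ and $e_0<2e_1$, then the conditions
on $\om_m$ in A0 are automatic, $\cR=\{(-1,2)\}$, $G_m=\la\phi_0\phi_1^2$, and A1
is the condition of \cite{TY}. A2 is the same kind of condition, with $\ph$
counted as a mode of frequency zero.

\begin{theorem}\label{th1}
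Assume A0 and A1, and also A2 if $\la=-1$. There is $n_0>0$ with the following
property. If $\|\psi_0\|_{H^1}\le n_0$, then there is $\xi_+\in H^1$ such that
exactly one of the following holds as $t\to\infty$:

I. $\psi(t)-e^{it\Delta}\xi_+\to0$;

II. $\psi(t)-Q_0(n)e^{i\Theta(t)}-e^{it\Delta}\xi_+\to0$ for some $n>0$ and some
real function $\Theta$;

III. $\psi(t)-Q_j(n)e^{i\Theta(t)}-e^{it\Delta}\xi_+\to0$ for some $j\ge1$,
$n>0$ and some real function $\Theta$.

\noindent The convergence is in $H^r$ for $0\le r<1$, except in case I with
$\la=-1$, where it is in $\dot H^r$ for $0<r<1$.
\end{theorem}

In particular, $\psi(t)$ always approaches zero or the orbit of one bound state
in $L^r$, $2<r<6$. The next theorem gives rates for localized data. Here
$\|f\|_{L^2_\loc}=\|(1+|x|)^{-3}f\|_{L^2}$.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, with $n_0$ small enough, the following hold
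for both signs of $\la$.

(a) Suppose that $\|\psi_0\|_{H^2\cap W^{2,1}}\le n_0$ and that case I occurs.
Then $\|\psi(t)\|_{L^2_\loc}\le Ct^{-1/2}$, and the convergence in I holds in
$L^2$. The exponent $1/2$ cannot be improved.

(b) Suppose that $e_l<2e_{l+1}$ for $0\le l<K$, that $\psi_0\in L^1$, and that
case II or III occurs. Let $Q$ be the limiting bound state and $E$ its
frequency. Then
\[
\|\psi(t)-Qe^{-iEt+i\theta(t)}\|_{L^2_\loc}\le C_{\psi_0}t^{-1/2},\qquad
\theta(t)=O(\log t).
\]
\end{theorem}

Thus the three alternatives of \cite{TY} and the bounds in cases II and III
survive the resonance, while the bound $t^{-6/11}$ in case I does not. For
$\la=1$ no new hypothesis replaces the one that was removed.

Some things are not proved here. We do not allow an eigenvalue at zero, and we do
not discuss the genericity of A1 and A2. Part (a) asks for smoother data than
\cite{TY}. We do not obtain the endpoint $r=1$ in Theorem \ref{th1}. For $\la=-1$
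and general $H^1$ data in case I we make no claim for $r=0$, since the proof
allows mass to accumulate at zero energy. (See \cite{So} for such weakly
localized states in a different equation.)

When zero is not a resonance, the classification with two bound states is due to
Tsai and Yau \cite{TY} and to Soffer and Weinstein \cite{SW}. Rates with more
bound states, for restricted classes of data, are in \cite{Ts,NPT}. The energy
space was reached in \cite{GNT} for one bound state. The closest result to
Theorem \ref{th1} is that of Cuccagna and Maeda \cite{CM1,CM2}, who treat any
number of bound states with convergence in $H^1$, again without a resonance. The
damping mechanism in these works goes back to \cite{Si,BP}. The linear flow in
the presence of a resonance is described in \cite{JK,ES,Y,B}. Among recent
nonlinear work involving resonances we mention \cite{Po}, on small solutions in
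one dimension, and \cite{TW}, on resonance-induced bound states.

To explain the proof, write $\psi\approx\sum z_j(t)\phi_j+a(t)\ph$ near the
origin. Formally, $a$ satisfies an equation of order one half,
\[
\sqrt{-i\pd_t}\;a=\kappa(t)\,a+\cdots,\qquad
\kappa\approx-2\la\sum|z_j|^2\int\phi_j^2\ph^2 .
\]
The right side is not a perturbation at frequencies below $\kappa^2$, however
small the solution is. If $\la=1$ it has a good sign, which we use through a
space-time positivity estimate. If $\la=-1$ it creates a trapped wave of
frequency $-\kappa^2$ and radius $1/\kappa$. We know no lower bound for $\kappa$
in advance, so we do not try to follow this wave. Instead we split the solution
by its frequency \emph{in time}, and use the following scheme.

\begin{center}
\begin{tabular}{l|l}
quantity & bounded in $L^2_t$ by\\ \hline
remainder at frequencies away from $0$ and $2e_j$ & dispersion\\
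$z^m$ ($m\in\cR$), \ $z_j\bar z_la$, \ $\bar z_ja^2$ & the radiated mass\\
$|a|^3$ where $|a|\ll|z|$ & the preceding line\\
$|a|^3$ elsewhere & smallness of the total mass\\
cubic term far from the origin & the local terms
\end{tabular}
\end{center}

\noindent These bounds are uniform in $\kappa$. A conservation law localized in
frequency then shows that $|z|$ either tends to zero or is eventually almost
constant. Only at that stage do we resolve the scale $\kappa^2$.

The approximate solution in Lemma \ref{lem:profile} is the refined profile of
\cite{CM2}. Lemma \ref{lem:far} uses incoming and outgoing waves as in Enss
\cite{En} and Tao \cite{Ta}. The pointwise choice of a time scale in Proposition
\ref{prop:foc} follows Hedberg \cite{He}. Section 2 contains the preliminaries,
Section 3 the proof of Theorem \ref{th1}, and Section 4 the proof of Theorem
\ref{th2}.

\section{Preliminaries}

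We write $\bka x=1+|x|$, $(f,g)=\int\bar fg$, $\|f\|_r=\|f\|_{L^r}$ and
$N(u)=\la|u|^2u$. The continuous and discrete spectral projections are $P_c$ and
$P_d$. Fix $0<\vartheta<\min(\sigma/6,1/16)$ and $r_1=7/4+3\vartheta$, and set
\begin{gather*}
\|f\|_\loc=\|\bka x^{-r_1}f\|_4,\qquad \|f\|_*=\|\bka x^{r_1}f\|_{4/3},\qquad
\|f\|_\pm=\|\bka x^{\pm3}f\|_2,\\
\cY=L^{8/7}\cap L^{4/3},\qquad \cX=\cY^*=L^8+L^4,\qquad \cZ=L^{24/7}\cap L^4 .
\end{gather*}
By H\"older's inequality,
$\|f\|_-\les\|f\|_\loc\les\|f\|_{L^4+L^\infty}$ and
$\|f\|_{L^1\cap L^{4/3}}\les\|f\|_*\les\|f\|_+$, and
\[
\|Vf\|_*\les\|f\|_\loc,\qquad \|f^3\|_\cY\les\|f\|_\cZ^3,\qquad
\|f^2u\|_\cY\les\|f\|_{H^1}^2\|u\|_\cX .
\]
Fix a real $g\in C_c^\infty(\R^3)$ with $(g,\ph)=1$, and let $Jf=f-(g,f)\ph$.

The \emph{spectrum} of a bounded function $f(t)$ is the support of
$\hat f(\om)=\int e^{i\om t}f\,dt$. A \emph{multiplier} is a real function
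$p(\om)$ which is a constant plus a $C_c^\infty$ function. It acts by
$pf=p(i\pd_t)f$. We fix an even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$
and supported in $[-2,2]$. The letter $k$ denotes bounded, nonnegative, rapidly
decreasing functions of $t$, which may change from line to line and depend on the
multipliers involved. We call $f$ \emph{oscillatory} if its spectrum misses a
neighborhood of $0$. It then has a primitive bounded by $k*|f|$.

\subsection{Nonlinear bound states and linear decay estimates}

For $z\in\C^{K+1}$ let $s=(|z_j|^2)_j$. Let $z^m$ be the product of the factors
$z_j^{m_j}$ for $m_j\ge0$ and $\bar z_j^{\,|m_j|}$ for $m_j<0$. Put
$\rho=\sum_{m\in\cR}|z^m|$. Let $\Sigma$ be the algebra of functions $f$ with
$\cosh(c|x|)f\in H^2$, for a small $c>0$.

\begin{lemma}[cf.\ \cite{CM2}]\label{lem:profile}
The sets $\cN$ and $\cR$ are finite. There are smooth real functions $E_j(s)$ and
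$\Phi_m(s)\in\Sigma$, $m\in\cN$, defined near $s=0$, with $E_j(0)=e_j$,
$\Phi_m(0)=\Phi_m^0$ and $(\phi_j,\Phi_{\be_j})=1$, such that
$\Phi(z)=\sum_{\cN}z^m\Phi_m(s)$ satisfies
\begin{gather}
N(\Phi)=\sum_{m\in\cN}z^mN_m(s)+S,\qquad N_m=(m\cdot E-H)\Phi_m,\label{prof}\\
\Big\|S-\sum_{m\in\cR}z^mG_m\Big\|_\Sigma\le C|z|^2\rho.\nonumber
\end{gather}
\end{lemma}

\myproof Every pair $j\ne l$ supports an index in $\cM$ with $\om_m>0$. A long
index in $\cM$ has two large entries, so it is not minimal. This proves
finiteness.

The product $z^{m^1}z^{m^2}\overline{z^{m^3}}$ is $z^{m^1+m^2-m^3}$ times a
monomial in $s$. Hence $N(\Phi)=\sum_{\cM}z^mN_m$, where $N_m$ is a polynomial in
$s$ and the $\Phi_{m'}$. At $s=0$ it involves only indices $m'\prec m$, and
$N_{\be_j}=0$. So \eqref{Gm} solves the system
\[
(H-m\cdot E)\Phi_m+N_m=0\quad(m\in\cN),\qquad (\phi_j,\Phi_{\be_j})=1
\]
at $s=0$, and the linearization in $(\Phi_m,E)$ is triangular. Its diagonal
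blocks are invertible in exponentially weighted spaces, because each $e_j$ is
simple and the other $\om_m$, $m\in\cN$, lie in the resolvent set. The implicit
function theorem applies. Finally, if $m$ is not minimal, then $m'\prec m$ for
some $m'\in\cR$, and $|z^m|\le|z|^2|z^{m'}|$ by parity. \myendproof

The bound states are $Q_j(n)=\Phi(n\be_j)$, and $\|Q_j(n)\|_2$ is strictly
increasing for small $n>0$. Since every pair $j\ne l$ supports an element of
$\cR$, the convergence $\rho\to0$ implies $z_jz_l\to0$.

The next lemma is \cite[Theorem 1.3]{Y}; see also the main result of \cite{B}.
The symbol $f\otimes f$ denotes the operator with kernel $f(x)f(y)$.

\begin{lemma}[\cite{Y,B}]\label{lem:Y}
Let $H_*=-\Delta+V_*$, where $V_*$ decays as in A0 and zero is not an eigenvalue.
Let $\zeta_t=e^{i|x|^2/4t}\ph$ if $H_*$ has the normalized resonance $\ph$, and
$\zeta_t=0$ if it has none. For $3<r\le\infty$ and $t>0$,
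\[
\big\|e^{-itH_*}P_c-(\pi it)^{-1/2}\zeta_t\otimes\zeta_t\big\|_{L^{r'}\to L^r}
\les t^{-3/2+3/r}.
\]
\end{lemma}

Let $U(t)=e^{-itH}P_c$ and $U_1(t)=U(t)-(\pi it)^{-1/2}\ph\otimes\ph$. We have
$|\zeta_t-\ph|\les\bka x^{-1}\min(1,|x|^2/t)$. Hence
$\|\zeta_t-\ph\|_8\les t^{-5/16}$ and $\|\zeta_t-\ph\|_\loc\les t^{-1}$. With
$d_b(t)=\min(|t|^{-3/4},|t|^{-b})$ we obtain
\begin{equation}\label{U1}
\|U_1(t)\|_{\cY\to\cX}\les d_{13/16},\qquad
\|U_1(t)\|_{*\to\loc}\les d_{3/2},\qquad
\|JU(t)\|_{\cY\to\loc}\les d_{9/8}.
\end{equation}
The function $t^{-1/2}\bka x^{-1}\min(1,|x|^2/t)$ is decreasing in $t$, and its
integral is bounded uniformly in $x$. So convolution with it is dominated by the
Hardy--Littlewood maximal operator $M$. This bounds the contribution of
$(\zeta_t-\ph)\otimes\zeta_t$ below, and that of $\ph\otimes(\zeta_t-\ph)$ follows
by duality:
\begin{equation}\label{U1L2}
\Big\|\int_{t'<t}U_1(t-t')F(t')\,dt'\Big\|_{L^2_t(L^4+L^\infty)}
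\les\|F\|_{L^2_t(L^1\cap L^{4/3})}.
\end{equation}
Since $JU=JU_1$ and $|(g,U(t)g)|\les|t|^{-1/2}$, the $TT^*$ argument gives
\begin{equation}\label{hom}
\big\|\,\|JU(t)f\|_\loc\big\|_{L^2_t}+\|(g,U(t)f)\|_{L^4_t}\les\|f\|_2 .
\end{equation}
Taking the Laplace transform in \eqref{U1} we get, for small $\om$ with
$\Im\om>0$,
\begin{equation}\label{res}
\big\|(H-\om)^{-1}-(-\om)^{-1/2}\ph\otimes\ph\big\|_{+\to-}\le C,
\qquad \Re\sqrt{-\om}>0.
\end{equation}

The resonance does not affect frequencies away from zero. Let $1_+$ be the
indicator function of $t>0$.

\begin{lemma}\label{lem:L}
Let $H_*$ be as in Lemma \ref{lem:Y}. Let $p,\tilde p$ be multipliers with
$\tilde pp=p$, which vanish near $0$ if $H_*$ has a resonance. Suppose that
$iu_t=H_*u+F$ and $\|u\|_{H^1}+\|F\|_\cY\les\e$ on $\R$. Then for $t\ge0$
\[
pP_cu=\cK*(1_+pF)+u_0,\qquad \cK=-i\tilde p\,(1_+e^{-itH_*}P_c).
\]
Here $\|\cK(t)\|_{\cY\to\cX}\les d_{9/8}(t)$, the kernel $\cK$ decreases rapidly as
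$t\to-\infty$, and $\hat\cK=-\tilde p(\om)(H_*-\om-i0)^{-1}P_c$. Also
$\|u_0\|_{L^2(0,\infty;\cX)}\les\e$, and $\|u_0(t)\|_\cX=O(\bka t^{-9/8})$ if
$u(0)\in\cY$. If $\tilde p$ vanishes near the eigenvalues of $H_*$, then $P_c$ may
be omitted throughout.
\end{lemma}

\myproof For $|\tau|\le t/2$ we have
$|\zeta_t-\zeta_{t-\tau}|\les\bka x^{-1}\min(1,|\tau||x|^2/t^2)$, and the $L^8$ norm
of this function is $O(|\tau|^{5/16}t^{-5/8})$. Since $\tilde p(0)=0$, the
multiplier $\tilde p$ maps the singular term of Lemma \ref{lem:Y} to an operator of
norm $O(t^{-9/8})$. The bounds on $\cK$ follow. An eigenvalue outside the support
of $\tilde p$ adds a rapidly decreasing term.

Now multiply Duhamel's formula for $pP_cu$ by $1_+$ and apply $\tilde p$. This gives
the formula, with $u_0=\tilde p(H_*)e^{-itH_*}P_c(pu)(0)$ up to a rapidly
decreasing term. The $L^2_t$ bound follows by $TT^*$. For the pointwise bound,
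write $(pu)(0)$ as an average of $u(\tau)$ with a rapidly decreasing weight, and
express $u(\tau)$ by Duhamel's formula from time $0$. \myendproof

\subsection{Equations and decompositions}

Only finitely many frequencies $\sum m_je_j$, $m\in\Z^{K+1}$, will occur; $0$ is
one of them. Choose a small $c_0>0$ such that any two distinct ones are at least
$10c_0$ apart, and choose $\Omega$ such that all of them exceed $1-\Omega$. By A0,
$\om_m\ne2e_j$ for $m\in\cM$, because $2\be_j-m\in\cM$.

We use two parameters. First $\delta\ll c_0$ is chosen small, and then the bound
$\e$ for $\|\psi_0\|_{H^1}$ is chosen small in terms of $\delta$. Constants $C$ are
independent of both. The kernels $k$ and the constants in $\les$ may depend on
$\delta$. Define
\[
\chi_j=\chi\Big(\frac{\om-e_j}{10\delta}\Big),\quad
\chi_j'=\chi\Big(\frac{\om-e_j}{\delta}\Big),\quad
z_j=\chi_j(\phi_j,\psi),\quad \beta_j=i\dot z_j-E_j(s)z_j,\quad h=\psi-\Phi(z).
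\]
Then $|z|+\|h\|_{H^1}\le C\e$ and $|\beta|\le C\e^3$ on $\R$. By \eqref{prof},
\begin{equation}\label{heq}
ih_t=Hh+F,\qquad F=S-\Lambda+F_1,\qquad F_1=N(\Phi+h)-N(\Phi),
\end{equation}
where
$\Lambda=\sum_\cN(i\pd_t-m\cdot E)(z^m\Phi_m)=\sum\beta_j\phi_j+O_\Sigma(|z|^2|\beta|)$.

The part of $F$ that need not be square integrable in time is
\[
Lh=2\la Wh+\la\sum_j\Psi_j^2y_j,\qquad
\Psi_j=\Phi_{\be_j}(s),\quad W=\sum_js_j\Psi_j^2,\quad y_j=z_j^2\bar h .
\]
Every $m\in\cM$ other than the $\be_j$ has two nonzero entries. Hence
$F^\sharp=F-Lh$ satisfies $\|F^\sharp\|_\cY\le C(R+|\beta|)$, where
\begin{equation}\label{Rdef}
R=\rho+\sum_{j\ne l}|z_jz_l|\,\|h\|_\loc+|z|\,\|h\|_\loc^2+\|h\|_\cZ^3 .
\end{equation}
We split $h$ by means of
\[
\Pi=\chi\Big(\frac\om\delta\Big),\qquad
\Pi_j=\chi\Big(\frac{\om-2e_j}{50\delta}\Big),\qquad
P=1-\Pi-\sum_j\Pi_j,\qquad \eta=Ph.
\]
Since $2e_j$ is in the resolvent set of $H$,
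\begin{equation}\label{Pij}
\|\Pi_jh\|_{H^1}\le k*\|F\|_\cY\le k*\big(|z|^2\|h\|_\loc+R+|\beta|\big).
\end{equation}

\begin{lemma}\label{lem:comm}
Let $p$ be a multiplier, $f$ a bounded function of $t$, and $c(s)$ a smooth
function with values in $\C$ or $\Sigma$.

(1) $\|p(c(s)f)-c(s)pf\|\le\e\,(k*|\beta|)(k*\|f\|)$.

(2) If $p$ vanishes within $50\delta$ of the spectrum of $f$, then
$\|p(c(s)f)\|\le\e^2\sup\|f\|\;k*|\beta|^2$.

(3) $|\beta_j|\le\e^2k*|\beta|+|\chi_j(\phi_j,S+F_1)|$.

(4) $\|P_d\,ph\|_2\le k*(\|pF\|_\cY+|\beta|)$.
\end{lemma}

\myproof We have $|\dot s|\le C\e|\beta|$, which gives (1). For (2), expand
$c(s(t-\tau))$ to first order around $s(t)$, and use $pf=p(sf)=0$.

For (3), the equation and the identity $E_j-e_j=(\phi_j,N_{\be_j})$ give
\[
\beta_j=(\chi_j-1)\big((E_j-e_j)z_j\big)
+\sum_{m\in\cN,\,m\ne\be_j}\chi_j\big(z^m(\phi_j,N_m)\big)+\chi_j(\phi_j,S+F_1).
\]
The sum is bounded by (2). Next,
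\[
\big|z_j(t-\tau)-e^{i\tau E_j(s(t))}z_j(t)\big|
\le C\bka\tau\Big|\int_{t-\tau}^t|\beta|\Big| .
\]
As $\chi_j=1$ at $E_j(s(t))$, this implies $|(\chi_j-1)z_j|\le k*|\beta|$. The first
term is then bounded using (1).

For (4), note that
$\chi_j'(\phi_j,h)=-\sum_{m\ne\be_j}\chi'_j(z^m(\phi_j,\Phi_m))$, which is bounded by
(2). On the support of $1-\chi_j'$ we invert $i\pd_t-e_j$ in the equation for
$(\phi_j,ph)$. \myendproof

If $p$ vanishes within $c_0$ of every $\om_m$, $m\in\cN$, then (2) gives
\begin{equation}\label{offband}
\|p\Phi\|_\Sigma+\|p\Lambda\|_\Sigma+\|pN(\psi)-pF\|_\Sigma\le k*|\beta|^2 .
\end{equation}

For $T>0$ let $I=[0,T]$ and
\[
[f]=\|f\|_{L^2(I)}+\sup_\R|f|,\qquad [f]_\cX=\big[\,\|f\|_\cX\big],\quad\text{etc.}
\]
Then $[k*f]\les[f]$, and in Lemma \ref{lem:L} we have
$[pP_cu]_\cX\les\e+[pF]_\cY$. Our estimates will be uniform in $T$.

\subsection{Radiation and a local conservation law}

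For a positive frequency $\mu$ from our finite list, let
$p_\mu=\chi(2(\om-\mu)/c_0)$.

\begin{lemma}\label{lem:FGR}
Suppose that $p_\mu F=f(t)G+F'$, where $G$ is bounded and decays exponentially,
$|f|\le C\e^3$, and the spectrum of $f$ lies within $C\delta$ of $\mu$. Then
\begin{equation}\label{outgoing}
\big[p_\mu h+f\,(H-\mu-i0)^{-1}G\big]_\cX\le C\big(\delta^{1/16}[f]+[F']_\cY+\e\big).
\end{equation}
If $\Gamma(G,\mu)>0$, then $[f]\le C(\e+[F']_\cY)$.
\end{lemma}

\myproof Apply Lemma \ref{lem:L}, and compare $\cK*(1_+fG)$ with
$f(t)\hat\cK(\mu)G$. The part $|\tau|>\delta^{-1/2}$ of $\cK(\tau)$ has $L^1$ norm at
most $C\delta^{1/16}$. For the other $\tau$, the difference
$f(t-\tau)-e^{i\mu\tau}f(t)$ is the convolution of $f$ with a kernel of $L^1$ norm at
most $C\delta|\tau|$. This proves \eqref{outgoing}.

Now integrate $\frac d{dt}\|p_\mu h\|_2^2=2\Im(p_\mu h,fG+F')$ over $I$ and insert
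\eqref{outgoing}. The left side gives $O(\e^2)$, and the main term on the right is
$2\Gamma(G,\mu)\int_I|f|^2$. For small $\delta$ this proves the last claim.
\myendproof

\begin{lemma}\label{lem:cons}
Let $E\in\R$, $\cS[u]=\cH[u]-\frac E2\|u\|_2^2$ and $\pd=\pd_t+iE$. Let
$q,q'\in C_c^\infty$, with $q=1$ near the support of $q'$. Put $u=q\psi$ and
$v=\psi-u$. Then
\begin{equation}\label{cons}
\frac d{dt}(\cS[u]+B)=\Re\big((1-q')\pd u,(1-q)N(\psi)\big)
-\Re\big((1-q')\pd N(u),v\big)+O\big(\|\pd u\|_{H^1}\|v\|_\cX^2\big).
\end{equation}
If $\cG=\|(1-q')\psi\|_\cX+\|(1-q')N(\psi)\|_\cY$, then the right side is
$O((\cG+k*\cG)^2)$, and
\begin{equation}\label{Best}
|B|\le k*\big((\cG+k*\cG)\;k*\|\pd u\|_{H^1}\big).
\end{equation}
\end{lemma}

\myproof We have $(H-E)u=i\pd u-qN(\psi)$. By gauge invariance,
\[
\frac d{dt}\cS[u]=\Re\big(\pd u,(H-E)u+N(u)\big)
=\Re\big(\pd u,(1-q)N(\psi)\big)-\Re\big(\pd u,N(u+v)-N(u)\big).
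\]
The derivative $N'(u)$ is symmetric for the real inner product, and
$N'(u)\pd u=\pd N(u)$. So the last term is $-\Re(\pd N(u),v)$, up to the stated
error. The expression $\Re(q'\pd u,(1-q)N(\psi))-\Re(q'\pd N(u),v)$ is oscillatory,
and we let $-B$ be its primitive. The bounds follow because $u$ and $N(u)$ have
compact spectrum and $\|N(\psi)-N(u)\|_\cY\les\e^2\|v\|_\cX$. \myendproof

\subsection{An inequality for the far field}

\begin{lemma}\label{lem:far}
If $iu_t+\Delta u=f+F$ on $I$, then
\[
\|u\|_{L^6(I;\cZ)}\les\|u\|_{L^\infty(I;H^1)}
+\big\|\,\|\bka xf\|_1+\|f\|_2\big\|_{L^6(I)}+\|F\|_{(L^2\cap L^6)(I;\cY)} .
\]
\end{lemma}

\myproof Let $r=24/7$ or $r=4$. On each ray from the origin use the variable
$\varrho=|x|^2$. Extend functions by zero to $\varrho<0$, project onto positive or
negative frequencies in $\varrho$, and restrict to $\varrho>0$. This defines
operators $P_\pm$ with $P_++P_-=1$. They are bounded on $L^r(\R^3)$, because the
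Hilbert transform is bounded on $L^r(|\varrho|^{1/2}d\varrho)$ for $r>3/2$
\cite{HMW}. We claim that, if $\|\bka xf\|_1+\|f\|_2\le1$,
\begin{equation}\label{inout}
\|P_\mp e^{\pm it\Delta}f\|_r\les d_{17/16}(t),\qquad t>0.
\end{equation}

For $t\le1$ this is the dispersive estimate. For $t\ge1$ write
$e^{it\Delta}f=t^{-3/2}e^{i\varrho/4t}b$. The explicit kernel gives $|b|\les1$ and
$|\pd_\varrho b|\les(t|x|)^{-1}$. Let $b_1=\chi(\varrho/t)b$ and $b_2=b-b_1$. Since
$r>3$,
\[
\|b_1\|_r+t\|\pd_\varrho b_2\|_r\les t^{3/(2r)}.
\]
The function $P_-(e^{i\varrho/4t}b_2)$ involves only frequencies $\xi<-1/4t$ of
$b_2$. The symbol
$|\xi|^{-1}1_{\xi<-1/4t}=\int_{1/4t}^\infty1_{\xi<-\nu}\,\nu^{-2}d\nu$ defines an
operator of norm $O(t)$. So the left side of \eqref{inout} is
$O(t^{-3/2+3/(2r)})$. This proves the claim for one sign, and the other sign
follows by conjugation.

Now use Duhamel's formula from time $0$ for $P_-u$, and from time $T$ for $P_+u$.
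The terms with $f$ are bounded by \eqref{inout}. The free terms are bounded by the
Strichartz and Sobolev inequalities. The terms with $F$ are bounded in $L^6_t\cX$ by
the dispersive estimate. Since $\cY\subset L^{6/5}$, they are also bounded in
$L^6_tL^{18/7}_x$, by the Strichartz estimate with source in $L^2_tL^{6/5}_x$
\cite{KT}. Finally, $\cX\cap L^{18/7}\subset\cZ$. \myendproof

\section{Estimates}

Let
\[
X=\e+[R].
\]
The main task is to prove $X\les\e$. The first two propositions hold for both signs
of $\la$.

\begin{proposition}\label{prop:fast}
We have $[\eta]_\cX+[\beta]\les X$ and $[PLh]_\cY\les\e^2X$.
\end{proposition}

\myproof By \eqref{heq}, $y_j=z_j^2\bar h$ satisfies
\begin{equation}\label{yeq}
\begin{split}
(2e_j-i\pd_t-H)y_j={}&2(\la W+e_j-E_j)y_j+\la s_j^2\Psi_j^2h\\
&+z_j^2\overline{F^\sharp}+\la\sum_{l\ne j}z_j^2\bar z_l^2\Psi_l^2h-2z_j\beta_j\bar h .
\end{split}
\end{equation}
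Let $p$ be supported within $c_0$ of the set $\{2e_j-2e_l:0\le l\le K\}$. Near this
set, $(2e_j-\om-H)^{-1}$ is a smooth function of $\om$ with values in the bounded
operators from $L^4+L^{4/3}$ to $L^4$. Hence, with a kernel $k_0$ that does not
depend on $p$ or $\delta$,
\begin{equation}\label{yest}
\|py_j\|_4\le k_0*\big(|z|^2\|py_j\|_4+|z|^4\|ph\|_-\big)+\cE_j .
\end{equation}
Here $\cE_j$ collects the second line of \eqref{yeq} and the commutators of $p$ with
the coefficients in the first line. Thus $\cE_j\le\e^2k*(R+|\beta|)$.

Let $p_j$ be such a multiplier, equal to $1$ within $c_0/2$ of that set, and write
$Py_j=Pp_jy_j+P(1-p_j)y_j$. By \eqref{yest},
$[Pp_jy_j]_{L^4}\les\e^2([\eta]_\cX+[\beta]+X)$. The spectrum of
$z_j^2\overline{\Pi h}$ lies within $42\delta$ of $2e_j$, where $P=0$. The spectrum of
$z_j^2\overline{\Pi_lh}$ lies where $p_j=1$. Hence
$P(1-p_j)y_j=P(1-p_j)(z_j^2\bar\eta)$. Commuting $P$ with $W$ and $\Psi_j^2$, we
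obtain
\[
[PLh]_\cY\les\e^2\big([\eta]_\cX+[\beta]+X\big).
\]
Since $\chi_jP=\chi_j$, Lemma \ref{lem:comm}(3) gives $[\beta]\les X+[PLh]_\cY$.
Lemmas \ref{lem:L} and \ref{lem:comm}(4) give $[\eta]_\cX\les X+[\beta]+[PLh]_\cY$.
These three inequalities imply the result. \myendproof

From now on in this section, $\cG$ denotes nonnegative functions with
$[\cG]\les X$. In particular $\|F^\sharp\|_\cY\le\cG$.

The slow part of $h$ is locally almost a multiple of $\ph$. Let $a=(g,\Pi h)$, and let
$f_\mu G_\mu$ run over the terms
\begin{equation}\label{fmu}
z^m\cdot G_m\quad(m\in\cR),\qquad
z_j\bar z_la\cdot2\la\phi_j\phi_l\ph\quad(j>l),\qquad
\bar z_ja^2\cdot\la\phi_j\ph^2 .
\end{equation}
Their frequencies $\mu$ are $\om_m$, $e_j-e_l$ and $-e_j$. Under A0 and A2 these are
distinct.

\begin{proposition}\label{prop:slow}
Let $p$ be a multiplier that does not depend on $\delta$ and vanishes on
$[-\Omega,c_0/8]$. With $X'=\delta X+[\,\|h\|_\cZ^3]$,
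\[
\Big[p\Big(F-\sum f_\mu G_\mu\Big)\Big]_\cY\le CX',\qquad
[R]\le C\sum[f_\mu]+CX'.
\]
\end{proposition}

\myproof Let $A=1+(-\Delta)^{-1}V$. This is a compact perturbation of the identity in
the norm $\|\cdot\|_\loc$. Its kernel is $\C\ph$, because zero is not an eigenvalue.
Its range is annihilated by $V\ph$, and therefore contains no nonzero constant. Hence
\begin{equation}\label{fred}
\|Jf\|_\loc\le C\inf_{c\in\C}\|Af-c\|_\loc .
\end{equation}
The kernel of $e^{i\tau\Delta}$ differs from $(4\pi i\tau)^{-3/2}$ by
$O(\tau^{-2-\vartheta}|x-y|^{1+2\vartheta})$. So, modulo constants,
$\|e^{i\tau\Delta}\|_{*\to\loc}\le Cd_{2+\vartheta}(\tau)$.

Let $h_0=\Pi h$. Write Duhamel's formula for $h_0$ with respect to $-\Delta$, and use
$(-\Delta)^{-1}=i\int_0^\infty e^{i\tau\Delta}d\tau$. For $t\ge0$ we find, modulo
constants and a term of local norm at most $\cG$,
\[
Ah_0(t)=i\int_0^\infty e^{i\tau\Delta}
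\big\{V(h_0(t)-h_0(t-\tau))-(\Pi Lh)(t-\tau)\big\}\,d\tau .
\]
The omitted term consists of the free evolution of $h_0(0)$, the contribution of
$\Pi F^\sharp$, and the integral over $\tau>t$ of the two delayed terms. The first two
are bounded by Lemma \ref{lem:L} with $H_*=-\Delta$, and the third is
$O(\e\bka t^{-1-\vartheta})$. The difference $h_0(t)-h_0(t-\tau)$ is the convolution of
$h$ with a kernel of $L^1$ norm at most $C\delta\tau$. By \eqref{fred}, \eqref{Pij} and
Proposition \ref{prop:fast},
\begin{equation}\label{slow}
\|h-a\ph\|_\loc\le k_1*\|h\|_\loc+\cG,\qquad
\|k_1\|_{L^1}\le C\delta,\quad 0\le k_1(t)\les\bka t^{-2-\vartheta}.
\end{equation}
In this convolution the times outside $I$ can be absorbed in $\cG$.

Moving a factor $|z_jz_l|$ inside the convolution costs at most
$\e^2k_2*(1_I|\beta|)$, where $k_2\les\bka t^{-1-\vartheta}$. The same holds for the
factor $|z|$ in $|z|\,k_1*\|h\|^2_\loc$. Using also
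$(k_1*\|h\|_\loc)^2\le C\delta\,k_1*\|h\|_\loc^2$ and the Cauchy--Schwarz inequality, we
get
\[
\sum_{j\ne l}\big[|z_jz_l|\,\|h-a\ph\|_\loc\big]
+\big[|z|(\|h\|_\loc+|a|)\|h-a\ph\|_\loc\big]\le C\delta X .
\]
This proves the bound for $[R]$.

Up to $O(\e^2R)$, the function $F_1-Lh-N(h)$ is a sum of cubic terms of the types
$z_jz_lh$ with $j\ne l$ and $z_jh^2$, with one factor conjugated. By the last estimate
we may replace $h$ by $a\ph$ in them. The resulting terms of positive frequency are
those in \eqref{fmu}, and $p$ annihilates the others. Finally, $pLh=pPLh$ and
$p\Lambda$ are bounded by Proposition \ref{prop:fast} and \eqref{offband}.
\myendproof

We now treat the two signs separately.

\begin{proposition}\label{prop:def}
Let $\la=1$. Then $X\les\e$, and $e^{itH}P_ch(t)$ converges in $L^2$ as $t\to\infty$.
\end{proposition}

\myproof Let $\xi=P_ch$, $Y^2=\int(|\Phi|^2+|h|^2)|h|^2dx$ and
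$X_1=\e+[\rho]+\e[Y]$. The map $u\mapsto|u|^2u$ is strongly monotone, so
\[
\Re(F_1,h)\ge cY^2,\qquad \|F_1\|_{L^1\cap L^{4/3}}+\|h\|_\cZ^3\les\e Y.
\]
By Lemma \ref{lem:comm}, \eqref{U1L2} and \eqref{hom},
\[
[\beta]+[F]_{L^1\cap L^{4/3}}+[P_dh]_{L^2}+[J\xi]_\loc\les X_1 .
\]
The functions $\phi_j\ph$ are linearly independent by unique continuation, so
$\|\Phi\ph\|_2\ge c|z|$. Therefore
\begin{equation}\label{zh}
\big[|z|(\|h\|_\loc+\|\xi\|_\loc)\big]\les[Y]+X_1 .
\end{equation}

For an interval $I'$ let $\Xi_{I'}=\int_{I'}e^{itH}P_cF\,dt$ and
\[
B_{I'}=i\iint_{t,t'\in I',\ t'<t}(F(t),U(t-t')F(t'))\,dt'dt .
\]
Then $\Im B_{I'}=\frac12\|\Xi_{I'}\|_2^2$. With $f=(\ph,F)$, Plancherel's theorem and
\eqref{U1L2} give
\begin{equation}\label{BI}
B_{I'}=\frac1{2\pi}\int\frac{1_{\om<0}+i1_{\om>0}}{|\om|^{1/2}}\,
|\widehat{1_{I'}f}|^2d\om+O\big(\|F\|^2_{L^2(I';L^1\cap L^{4/3})}\big).
\end{equation}
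By Duhamel's formula, $\|\Xi_I\|_2\le C\e$ and $\int_I(F,\xi)=(\Xi_I,\xi(0))-B_I$. We
take the real part of this identity and the imaginary part of \eqref{BI}. Together
they give
\begin{equation}\label{positive}
\Re\int_I(F,\xi)\,dt+c\|1_If\|^2_{\dot H^{-1/4}(\R)}\les X_1^2 .
\end{equation}

We have
\[
(F,\xi)=(F_1,h)-(F_1,P_dh)+\sum_{m\in\cR}(z^mG_m,\xi)
+O\big(|z|^2(\rho+|\beta|)\|\xi\|_\loc\big).
\]
Up to an oscillatory term, $(z^mG_m,\xi)$ equals $(z^mG_m,p_{\om_m}\xi)$. So its
integral is $O(X_1^2)$ by Lemma \ref{lem:L}. Now \eqref{zh} and \eqref{positive} give
\[
[Y]+\|1_If\|_{\dot H^{-1/4}}\les X_1 .
\]
Lemma \ref{lem:FGR}, A1 and \eqref{offband} give $[\rho]\les\e+\e^2X_1+\e[Y]$. Hence
$X_1\les\e$, and $X\les\e$ by \eqref{zh}.

Letting $T\to\infty$ we see that $1_+f\in\dot H^{-1/4}(\R)$. Multiplication by the
indicator function of an interval is uniformly bounded on this space. By density,
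$1_{I'}f\to0$ in it as $I'$ moves to infinity. So $\Xi_{I'}\to0$ by \eqref{BI}.
\myendproof

\begin{proposition}\label{prop:foc}
Let $\la=-1$. Then $X\les\e$.
\end{proposition}

\myproof By Proposition \ref{prop:slow}, Lemma \ref{lem:FGR}, A1 and A2, we have
$X\le C\e+C[\,\|h\|_\cZ^3]$ once $\delta$ is small. Let $A_6$ be the $L^6(I)$ norm of
$\|h\|_\loc$. Lemma \ref{lem:far} with $f=Vh+Lh$ then gives
\[
X\les\e+X^3+A_6^3 .
\]
We shall prove that
\begin{equation}\label{A6}
A_6^3\les X^3+\e^{1/2}X .
\end{equation}
The proposition follows from these two inequalities by continuity in $T$.

\emph{Step 1: the variation of $|z|$.} We claim that
\begin{equation}\label{varz}
\Big|\frac d{dt}|z|^2\Big|\les|z|^6+\cG_2,\qquad \int_I\cG_2\,dt\les X^2 .
\end{equation}
Let $z_j'=\chi_j'(\phi_j,\psi)$ and $\psi'=\sum z_j'\phi_j+\Pi h$. By A0, the only terms
of $N(\psi')$ with frequency $e_j$ are $z_j'|z_l'|^2$ and $z_j'|\Pi h|^2$, with real
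coefficients. Their spectrum lies where $\chi_j=1$. Hence
$\Im\bar z_j'\chi_j(\phi_j,N(\psi'))=0$, whereas
$\frac d{dt}|z_j|^2=2\Im\bar z_j\chi_j(\phi_j,N(\psi))$.

Inverting $i\pd_t-e_j$ gives $|z-z'|\le k*\|\psi\|_\loc^3$. Since
$\|\psi\|_\loc^3\les|z|^3+R$, we get from \eqref{Pij}
\[
|z-z'|+\|\psi-\psi'\|_\loc\le k*|z|^3+\cG .
\]
Young's and Jensen's inequalities now give $|\frac d{dt}|z|^2|\le k*(|z|^6+\cG^2)$.
Finally $k*|z|^6\les|z|^6+k*|\beta|^2$, because $|\frac d{dt}|z||\le|\beta|$. This proves
\eqref{varz}.

\emph{Step 2: a pointwise inequality.} On $I$ write $h=b\ph+h_1$, where
\[
b(t)=-i\int_0^t(\pi i(t-t'))^{-1/2}(\ph,F(t'))\,dt' .
\]
Then $h_1=P_dh+U(t)h(0)-i\int_0^tU_1(t-t')F(t')dt'$. We use Lemma \ref{lem:comm}(4),
\eqref{hom}, the second bound in \eqref{U1} for $Lh$, and the first one for
$F^\sharp$. Since $d_{13/16}\in L^1+L^{3/2}$, we get
\begin{equation}\label{h1}
\big\|\,\|h_1\|_\loc\big\|_{L^6(I)}\les X+\e^2A_6 .
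\end{equation}
In the rest of the proof, functions of $t$ are extended by zero outside $I$. We claim
that there are constants $C_0,\tau_0$ such that for $t\in I$ and $\tau\ge\tau_0$,
\begin{equation}\label{hed}
|b(t)|\le C_0\e\tau^{-1/4}
+C\tau^{1/2}\Big(M\cG+\sup_{[t-\tau,t]}|z|^2\,M\|h\|_\loc\Big)
+CM\big(\|h_1\|_\loc+\e^2\|h\|_\loc\big).
\end{equation}

Split the kernel $\ell=1_+(\pi t)^{-1/2}$ into $\ell_0=\chi(2t/\tau)\ell$ and
$\ell_1=\ell-\ell_0$. The contribution of $\ell_0$ to $b$ is bounded by the middle term
of \eqref{hed}. Since $\ell*\ell=1_+$, we have $\ell_1=\ell_2*\ell$ with
$\ell_2=\ell_1'*\ell$. So the contribution of $\ell_1$ is $\ell_2*b$. The kernel $\ell_2$
is smooth, vanishes for $t<\tau/2$, and equals $-(\ell_0*\ell)'$ for $t>0$. Hence
$|\ell_2|+\tau|\ell_2'|\le C\tau^{-1}\bka{t/\tau}^{-3/2}$.

To bound $\ell_2*b$, test \eqref{heq} with $\chi_\tau=\chi(|x|/\sqrt\tau)$:
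\[
(\chi_\tau,V\ph)\,b=i\frac d{dt}(\chi_\tau,h)+(\Delta\chi_\tau,h)-(\chi_\tau,Vh_1+F).
\]
For $\tau\ge\tau_0$ we have $|(\chi_\tau,V\ph)|\ge1$. The $L^2$ bound on $h$ gives
$|(\chi_\tau,h)|\le C\e\tau^{3/4}$ and $|(\Delta\chi_\tau,h)|\le C\e\tau^{-1/4}$. Also
$|(\chi_\tau,F)|\le C\e^2\|h\|_\loc+\tau^{3/16}\cG$. Convolving with $\ell_2$ and
integrating by parts once, we obtain \eqref{hed}.

\emph{Step 3: choice of the time scale.} Given $t\in I$ with $b(t)\ne0$, choose a dyadic
number $\alpha$ with $\alpha\le|b(t)|<2\alpha$, and put
\[
\tau=(2C_0\e/\alpha)^4,\qquad \nu=\e^{-1/2}\alpha .
\]
Then $\tau^{1/2}\nu^2\le C\e$. If $\tau<\tau_0$, and $C_0$ has been taken large, then
$\|b\ph\|_\loc\ge2\|h\|_\loc$, and so $\|h\|_\loc\le\|h_1\|_\loc$. Otherwise there are
three cases.

1. $|z(t)|>\nu$. Then $|b|\le2\e^{1/2}|z|$, so that
$\|h\|_\loc^3\les\e^{1/2}R+\|h_1\|_\loc^3$.

2. $|z|\le2\nu$ on $[t-\tau,t]$. The first term in \eqref{hed} is at most $|b|/2$, and
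$\tau^{1/2}\le C\e^2|b|^{-2}$. Hence
\[
|b|\les(\e^2M\cG)^{1/3}+\e M\|h\|_\loc+M\|h_1\|_\loc .
\]

3. $|z(t)|\le\nu$, and $|z|>2\nu$ somewhere in $[t-\tau,t]\cap I$. Since
$\tau\nu^4\le C\e^2$, \eqref{varz} implies
$\nu^2\les\int_{t-\tau}^t\cG_21_{\nu<|z|<2\nu}$. By Fubini's theorem, the integral of
$|b|^6$ over such times $t$, for a given $\alpha$, is at most a constant times
\[
\alpha^6\nu^{-2}\tau\int_I\cG_21_{\nu<|z|<2\nu}\les\e^5\int_I\cG_21_{\nu<|z|<2\nu}.
\]
The sum over $\alpha$ is $O(\e^5X^2)$.

We add these bounds, using \eqref{h1} and the boundedness of $M$ on $L^2$ and $L^6$. The
result is $A_6^3\les X^3+\e^{1/2}X+\e^3A_6^3$, which gives \eqref{A6}. \myendproof

We now know, for both signs, that $R$, $\beta$ and $\|\eta\|_\cX$ belong to
$L^2(0,\infty)$. The functions $R$ and $\beta$ are uniformly continuous. Hence, as
$t\to\infty$,
\begin{equation}\label{tozero}
z_jz_l\to0\ \ (j\ne l),\qquad \beta\to0,\qquad \|h\|_\cZ\to0,\qquad \|F\|_\cY\to0 .
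\end{equation}
It remains to examine the frequencies near zero.

\begin{proposition}\label{prop:thr}
Let $0<n\le C\e$ and $\limsup_{t\to\infty}|z|\le n$. Let $p$ be supported in
$[-c_0,c_0]$. Assume one of the following.

(i) $p=0$ for $|\om|\le n^3/4$. In this case let $s_*=0$.

(ii) $\limsup|s-s_*|\le Cn^3$, where $s_*=n^2\be_j$. If $\la=-1$, then $p=0$ for
$\om\le-\kappa^2/4$, where $\kappa=-2\la(\ph,W(s_*)\ph)$.

\noindent Then $ph\in L^2(0,\infty;\cX)$ and $pF\in L^2(0,\infty;\cY)$.
\end{proposition}

\myproof Let $W_*=W(s_*)$ and $H_*=H+2\la W_*$. In case (i) put $\kappa=0$. In case (ii)
we have $|\kappa|\sim n^2$. Let $u=(H_*-\om)^{-1}f$. By \eqref{res},
\[
u=\alpha\ph+O(n^2\|u\|_-+\|f\|_+),\qquad \sqrt{-\om}\,\alpha=(\ph,f-2\la W_*u).
\]
Hence $(\sqrt{-\om}-\kappa)\alpha=O(n^4\|u\|_-+\|f\|_+)$, and
\[
\|(H_*-\om)^{-1}\|_{+\to-}\le C|\sqrt{-\om}-\kappa|^{-1}
\qquad\text{if }|\om|\le2c_0,\quad|\sqrt{-\om}-\kappa|\ge Cn^4 .
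\]
So $H_*$ has no eigenvalue near the support of $p$. In case (ii), zero is neither an
eigenvalue nor a resonance of $H_*$. Lemma \ref{lem:L} therefore gives
\begin{equation}\label{threq}
ph=\cK*1_+(f+F')+u_0,\qquad f=2\la(W-W_*)ph+\la\sum_l\Psi_l^2\,py_l .
\end{equation}
Here $F'$ is the sum of $pF^\sharp$ and of commutators, so $F'\in L^2(0,\infty;\cY)$. We
can choose $\tilde p$ such that $\|\hat\cK\|_{+\to-}$ is at most $Cn^{-3/2}$ in case (i)
and at most $Cn^{-2}$ in case (ii).

Let $C'$ denote constants that may depend on $\psi$ and $p$, but not on $T$. By
\eqref{yest}, $[f]_+\le Cn^2[ph]_-+C'$ in case (i), and $[f]_+\le Cn^3[ph]_-+C'$ in case
(ii). Plancherel's theorem in \eqref{threq} gives $[ph]_-\le Cn^{1/2}[ph]_-+C'$. Hence
$[ph]_-+[f]_+\le C'$, and the result follows from \eqref{threq}. \myendproof

\noindent\textsc{Proof of Theorem \ref{th1}:} Suppose that $e^{-it\Delta}h(t)$ converges
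in $L^2$ to some $\xi_+$. Then $\xi_+\in H^1$, and the convergence holds in $H^r$ for
$r<1$. By conservation of mass, $\|\Phi(z)\|_2$ has a limit. If the limit is zero, we are
in case I. Otherwise, by \eqref{tozero} and continuity, one $|z_j|$ has a positive limit
and the others tend to zero. This is case II or III, with $\Theta=\arg z_j$. For $\la=1$
the required convergence follows from Proposition \ref{prop:def} and the asymptotic
completeness of $H$.

Let $\la=-1$ and $n=\limsup|z|$. By \eqref{tozero}, $(i\pd_t+\Delta)h\to0$ in $H^{-1}$.
So for $q\in C_c^\infty$,
\begin{equation}\label{qq}
q(i\pd_t)h-q(-\Delta)h\to0\quad\text{in }H^1 .
\end{equation}
Indeed, convergence in $H^{-1}$ is immediate, and we apply it also to $(1+\om)q(\om)$.

For a small $\om_1>0$ choose $q,q'$ as in Lemma \ref{lem:cons}, with $q'=1$ on
$[-\Omega,\om_1/4]$, $0\le q\le1$, and $q=0$ for $\om\ge\om_1$. If $\om_1\ge n^3$, then
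Propositions \ref{prop:fast} and \ref{prop:thr}(i) give
\begin{equation}\label{L2high}
(1-q')h\in L^2(0,\infty;\cX),\qquad (1-q')F\in L^2(0,\infty;\cY).
\end{equation}
Thus $(1-q)h$ solves the free equation with a source in $L^2_tL^{6/5}_x$, and it scatters
in $L^2$. If $n=0$, then $\om_1$ is arbitrary. By \eqref{qq}, $e^{-it\Delta}h$ then
converges in $\dot H^r$ for $0<r<1$, which is case I.

If $n>0$, take $\om_1=n^3$. By \eqref{L2high}, \eqref{offband} and Lemma \ref{lem:cons}
with $E=0$, the energy $\cH[q\psi]$ has a limit. By \eqref{tozero} and \eqref{qq},
\[
\cH[q\psi]=\cH[\Phi(z)]+\tfrac12\|\nabla q(-\Delta)h\|_2^2+o(1)
=\tfrac12\sum e_l|z_l|^2+O(n^3).
\]
So $|z|$ is eventually bounded below. By \eqref{tozero}, there is a single $j$ with
$\limsup|s-n^2\be_j|\le Cn^3$. Now choose $q,q'\in C_c^\infty(-\infty,0)$ with $q'=1$ on
$[-\Omega,-\kappa^2/4]$. Proposition \ref{prop:thr}(ii) gives \eqref{L2high} again. So
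$(1-q)h$ scatters, while $qh\to0$ in $H^1$ by \eqref{qq}. Hence $e^{-it\Delta}h$ converges
in $L^2$. \myendproof

\section{Rates of relaxation}

\subsection{Convergence to the vacuum}

We prove Theorem \ref{th2}(a). Outgoing radiation carries positive energy, so it cannot
make the bound states disappear. Their size is therefore limited by the radiation that is
still to arrive.

Let $\|\psi_0\|_{H^2\cap W^{2,1}}\le\e$. In this subsection we put
$\alpha_j=(\phi_j,\psi)$, $\xi=P_c\psi$, $\cW=L^{3.03}\cap L^5$ and
$\cY_1=L^{1.01}\cap L^{4/3}$. A product of three functions in $\cW$ lies in
$L^{1.01}\cap L^{5/3}$. By Lemma \ref{lem:Y}, $U(t)$ maps this space to $\cW$ with norm
$O(t^{-1/2}+t^{-9/10})$. We also have
\begin{equation}\label{HU}
\|HU(t)f\|_{\cY_1^*}\les d_{1.47}(t)\big(\|f\|_{\cY_1}+\|Hf\|_{\cY_1}\big).
\end{equation}
To see this for $t\ge1$, apply Lemma \ref{lem:Y} with $r=101$ to $Hf$. In the singular
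term, the functions $(1-\chi(|x|/t))\zeta_t$ and $H(\chi(|x|/t)\zeta_t)$ are both
$O(t^{-1+3/r})$ in $L^r$. This bounds $\int\zeta_tHf$ as required.

Let $A$ be a large constant and let $\e$ be small in terms of $A$. Suppose that
\begin{equation}\label{boot}
|\alpha(t)|\le A\e\bka t^{-0.3}\qquad(0\le t\le T).
\end{equation}
Duhamel's formula for $\xi$ and a continuity argument give
$\|\psi\|_\cW\les A\e\bka t^{-0.3}$. Since $|\frac d{dt}|\alpha||\les\|\psi\|_\cW^3$, these
bounds persist, with doubled constants, up to the time $T+\bka T^{1/2}$. In particular
$|z(T)|\les A\e\bka T^{-0.3}$.

The function $\psi_t$ solves the linearized equation, with $\psi_t(0)\in L^1\cap L^2$ and
$|\dot\alpha|\les\|\psi\|_\cW$. The same argument gives
$\|\psi_t\|_\cW\les A\e(t^{-0.3}+t^{-0.9})$. By the equation and the Gagliardo--Nirenberg
inequality $\|\psi\|_{3r}^3\les\|\psi\|_3^2\|\Delta\psi\|_r$, this bound also holds for
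$\Delta\psi$. Hence $\|N(\psi)\|_{\cY_1}+\|HN(\psi)\|_{\cY_1}\les\e t^{-0.9}$ on $(0,T]$.

Let $v(t)=HU(t-T)\xi(T)$ for $t\ge T$. By \eqref{HU},
\[
\|v(t)\|_{\cY_1^*}\les\e\,d_{1.47}(t)+\e\int_0^Td_{1.47}(t-t')\,t'^{-0.9}dt' .
\]
Interpolating between $L^2$ and $\cZ$ we find $\|F\|_{\cY_1}\les|\beta|+\e^{3/2}R^{1/2}$.
By Section 3, this function has norm $O(\e)$ in $(L^4\cap L^\infty)(0,\infty)$. H\"older's
inequality gives
\begin{equation}\label{cross}
\int_T^\infty|(v,F)|\,dt\les\e^2\bka T^{-0.72}
+\e^2\int_0^T\bka{T-t'}^{-0.72}t'^{-0.9}dt'\les\e^2\bka T^{-0.6}.
\end{equation}

We have $2\cH[\psi]=\sum e_j|\alpha_j|^2+(\xi,H\xi)+\frac\la2\|\psi\|_4^4$. Since $HP_c\ge0$,
\[
(\xi,H\xi)(t)\ge(\xi,H\xi)(T)+2\Re\big\{(v,\psi)(t)-(v,\psi)(T)\big\}.
\]
Write $\psi=\Phi+h$ here. Then $\frac d{dt}(v,h)=-i(v,F)$ and
$|(v,\Phi)(T)|\les\e|z(T)|^3$. In case I, $\|\psi(t)\|_4$ and $z(t)$ tend to zero. Letting
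$t\to\infty$, and using \eqref{cross} and conservation of energy, we obtain
\[
\sum|e_j|\,|\alpha_j(T)|^2\les\e^2\bka T^{-0.6},
\]
with a constant independent of $A$. For large $A$ this improves \eqref{boot}. So
$\|\psi\|_\cW\les\bka t^{-0.3}$ for all $t\ge0$.

Suppose next that $\|\psi\|_\cW\les\bka t^{-b}$ with $b=0.3$ or $b=0.4$. Let
$b'=\min(3b,9/8)$ and $\tilde a=(g,\xi)$. By \eqref{U1} and
$i\dot{\tilde a}=(Hg,J\xi)+(g,P_cN(\psi))$,
\[
\|J\xi\|_\loc+|\dot{\tilde a}|+|i\dot\alpha_j-e_j\alpha_j|\les t^{-b'} .
\]
So $\frac d{dt}|\alpha|^2=2\Im(P_d\psi,N(\psi))$ is the imaginary part of a quartic
polynomial in $\alpha$ and $\tilde a$, up to $O(t^{-3b-b'})$. By A0 its terms of frequency
zero are real. We integrate the others by parts from $t$ to $\infty$, and get
$|\alpha|^2\les t^{-4b}+t^{1-3b-b'}$. Together with Duhamel's formula for $\xi$, this
improves $b$ from $0.3$ to $0.4$, and then from $0.4$ to $1/2$. The bound on $\Delta\psi$
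shows that $\psi$ is bounded for $t\ge1$. Hence $\|\psi\|_6^3\les t^{-5/4}$, and $\psi$
scatters in $L^2$.

For optimality, consider the equation
\[
\psi(t)=\e U(t)g-i\int_0^tU(t-t')N(\psi)\,dt'
+i\int_t^\infty e^{-i(t-t')H}P_dN(\psi)\,dt' .
\]
For small $\e$ the right side is a contraction in the norm
$\sup\bka t^{1/2}\|\psi\|_\cW$. The fixed point solves \eqref{Sch}, has small data in
$H^2\cap W^{2,1}$, and differs from $\e U(t)g$ by $O(\e^3\bka t^{-1/2})$. By \eqref{U1},
$\|\psi(t)\|_{L^2_\loc}\ge c\e t^{-1/2}$ for large $t$. \myendproof

\subsection{Convergence to a bound state}

We prove Theorem \ref{th2}(b). Let $Q=Q_j(n)$. The eigenvalue condition implies that
$2\be_l-\be_j\in\cR$ for $l>j$ and $2\be_j-\be_l\in\cR$ for $l<j$. So for large $t$, with
constants depending on $\psi$,
\begin{equation}\label{small}
\sum_{l<j}|z_l|+\sum_{l>j}|z_l|^2+\|h\|_\loc^2\les R .
\end{equation}

\emph{Step 1: weights.} Fix $\gamma\in(\frac12,\frac12+\vartheta)$ and let
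$w(t)=\min(t/T,1)^\gamma$. We redefine
\[
[f]=\|wf\|_{L^2(0,\infty)},\qquad X=[R]+T^{-1/2}.
\]
For a bounded function $f$ we write $f=O(X)$ or $f=o(X)$ if $[f]$ has this size as
$T\to\infty$. The implied constants may depend on $\psi$; constants $C$ do not. If $f=O(X)$
and $f_1(t)\to0$ as $t\to\infty$, then $ff_1=o(X)$, because a bounded time interval
contributes only $O(T^{-\gamma})$.

All convolution kernels in the proofs of \eqref{outgoing} and of Propositions
\ref{prop:fast}, \ref{prop:slow} and \ref{prop:thr} are $O(d_{1+\vartheta})$. We have
$|w(t)/w(t')-1|\le(|t-t'|/t')^\gamma$. The kernel
$d_{1+\vartheta}(t-t')(|t-t'|/t')^\gamma$, restricted to $t'>t_0$, has Hilbert--Schmidt
norm $O(t_0^{1/2-\gamma})$. Hence $w$ commutes with each of these convolutions, acting on
$f$, up to an error $o([f]+T^{-1/2})$. Since $h(0)\in\cY$, Lemma \ref{lem:L} shows that the
terms coming from the data are $O(T^{-\gamma})$, and so are those coming from negative
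times.

Those four results therefore hold in the new norm, with the same proofs and with the
additive terms $\e$ replaced by $o(X)$. All the norms involved are finite by Section 3. In
particular, for $p$ as in Proposition \ref{prop:thr}(ii),
\begin{equation}\label{thrw}
[ph]_\cX+[pF]_\cY=O\Big([F']_\cY+\sum_l[\cE_l]\Big)+o(X)=O(X),
\end{equation}
with $F'$ from \eqref{threq} and $\cE_l$ from \eqref{yest}.

Take $q,q'\in C_c^\infty(-\infty,0)$ as at the end of Section 3, independent of $\psi$
outside $(-c_0/8,c_0/8)$. Then the function $\cG$ of Lemma \ref{lem:cons} is $O(X)$.
Inverting $\om+\Delta$ gives $\|qh\|_{H^1}\le k*(\|h\|_\loc+\|F\|_\cY)$, so
$\|qh\|_{H^1}^2=O(X)$. Interpolation with $L^2$ gives
$\|(1-q)h\|_\cZ^3\les\|(1-q)h\|_\cX^{5/3}$. Hence
\begin{equation}\label{cubic}
\|h\|_\cZ^3=o(X).
\end{equation}
If $\la=1$, then $a=O(X)$ by \eqref{thrw}. The terms of \eqref{fmu} that contain $a$ are
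then $o(X)$, and we delete them from the list. For both signs, the remaining $\mu$ are
distinct and have $\Gamma_\mu=\Gamma(G_\mu,\mu)>0$.

\emph{Step 2: the left side of \eqref{thrw} is $o(X)$.} By \eqref{tozero} and
\eqref{small}, every term in $F'$ and $\cE_l$ is $o(X)$, except possibly $pF^\sharp$ and
$p(z_j^2\overline{F^\sharp})$. These involve $F^\sharp$ only within $2c_0$ of the
frequencies $0$ and $2e_j$. There $S-\Lambda=o(X)$ by Lemma \ref{lem:comm}(2).

By \eqref{small} and \eqref{cubic}, $F_1-Lh$ is, up to $o(X)$, a sum of terms with exactly
two factors other than $z_j$ and functions of $s$. One factor is $h$, and the other is $h$ or
some $z_l$ with $l>j$; either may be conjugated. By \eqref{yest} near the frequency
$2e_j-2e_l$, we have $\Pi_lh=O(X)$ for $l\ne j$. So we may replace $h$ by $\Pi h+\Pi_jh$ in
these terms. By gauge covariance, their frequencies then differ from $e_j$ by
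\[
0,\qquad \pm2e_j,\qquad\text{or}\qquad \pm e_j\pm(e_l-e_j).
\]
Since $0<e_l-e_j<|e_j|$, none of these numbers is $\pm e_j$. So the frequencies $0$ and
$2e_j$ do not occur, and the claim follows from Lemma \ref{lem:comm}(2).

\emph{Step 3: decay of $X$.} We use Lemma \ref{lem:cons} with the frequency $E$ of $Q$. Then
$\|\pd u\|_{H^1}\to0$. Call a function \emph{negligible} if it has the form $\dot B_1+\cE$,
where $B_1=O(X)$, $B_1\to0$, and $\int w^2|\cE|\le C\delta^{1/16}X^2$ for large $T$. The
error term in \eqref{cons} is negligible, and so is any oscillatory term that is $O(X)$.

By Step 2, \eqref{offband}, \eqref{cubic}, Proposition \ref{prop:slow} and Lemma \ref{lem:L},
\[
[v]_\cX+[(1-q)N(\psi)]_\cY\le CX,\qquad [(1-q')\pd u]_\cX\le C\delta X
\]
for large $T$. In the second bound we used that $(1-q')q$ vanishes at positive frequencies.
So the first term on the right of \eqref{cons} is negligible.

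In the second term write $1-q'=p_0+p_1$, with $p_0=(1-q')\chi(8\om/c_0)$. Up to an
oscillatory term, $p_0\pd N(u)$ is paired with $\chi(2\om/c_0)v$, which is $o(X)$. The
multiplier $p_1$ does not depend on $\psi$, and Proposition \ref{prop:slow} gives
\[
\Big[p_1\pd N(u)+i\sum(\mu-E)f_\mu G_\mu\Big]_\cY\le C\delta X .
\]
Up to an oscillatory term, $f_\mu G_\mu$ is paired with $p_\mu v=p_\mu h+o(X)$. Using
\eqref{outgoing}, we arrive at
\begin{equation}\label{dissip}
\frac d{dt}\cS[u]=-\sum(\mu-E)\Gamma_\mu|f_\mu|^2+\text{negligible terms}.
\end{equation}

Let $\Theta=\arg z_j$, $u_1=e^{-i\Theta}u-Q$, and
\[
D=\big||z_j|-n\big|+\sum_{l\ne j}|z_l|+\|qh\|_{H^1}.
\]
Since $Q$ is a critical point of $\cS$, we have $|\cS[u]-\cS[Q]|\le C\|u_1\|_{H^1}^2$, and
this is at most $CD^2+O(X)$. Subtracting the identities \eqref{cons} for $E$ and $E+1$ gives
\begin{equation}\label{mass}
\big|\|u\|_2^2-\|Q\|_2^2\big|\le k*\cG_1+\int_t^\infty\cG_1^2,\qquad \cG_1=O(X).
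\end{equation}
This bounds $|z_j|-n$ in terms of the other parts of $D$. Hence
$D^2\les O(X)+(\int_t^\infty\cG_1^2)^2$.Multiply \eqref{dissip} by $w^2$ and integrate by parts. Since
$\|w'\|_{L^2}\le CT^{-1/2}$, an $O(X)$ function integrated against $(w^2)'$ gives
$O(T^{-1/2}X)$. Since $\int(w^2)'\int_t^\infty\cG_1^2=[\cG_1]^2$ and
$\int_t^\infty\cG_1^2\to0$, the remaining term gives $o(X^2)$. As $\mu-E>0$, Proposition
\ref{prop:slow} yields, for large $T$,
\[
X^2\le C\delta^{1/16}X^2+O(T^{-1/2}X).
\]
Thus $X=O(T^{-1/2})$.

\emph{Step 4: pointwise bounds.} Every $O(X)$ function $f$ now satisfies
$\int_t^\infty|f|^2=O(1/t)$, and so $k*|f|=O(t^{-1/2})$. The function $v$ solves the free
equation with a source that is $O(X)$ in $\cY$. Use the Strichartz estimate on $[t-1,t]$ and
Lemma \ref{lem:L} for the earlier times. This gives $\|v\|_{L^2+\cX}=O(t^{-1/2})$.

It remains to bound $D$. We have $u=\Phi(z)+qh+O(t^{-1/2})$. By Lemma \ref{lem:comm}(4) with
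$p=1$,
\[
\|P_d\,qh\|_2\le\e^2k*D+O(t^{-1/2}),
\]
where $k$ does not depend on $\psi$. For $l<j$ we have $z_l=O(t^{-1/2})$, by \eqref{small}
and since $z_l$ has compact spectrum. By \eqref{mass}, $\Re(Q,u_1)=O(t^{-1/2}+D^2)$.
Therefore, for large $t$,
\begin{gather*}
D\le C\|u_1\|_{H^1}+\e^2k*D+O(t^{-1/2}),\\
\sum_{l\le j}|(\phi_l,u_1)|\le\e(D+k*D)+O(t^{-1/2}).
\end{gather*}
Expanding $\cS$ around $Q$ gives
\[
\cS[u]-\cS[Q]\ge c\|u_1\|_{H^1}^2-C\sum_{l\le j}|(\phi_l,u_1)|^2 .
\]
By Lemma \ref{lem:cons}, the left side is at most $|B|+O(1/t)$. In \eqref{Best} we have
$\|\pd u\|_{H^1}=O(k*D+t^{-1/2})$. Let $A_T=\sup_{t\ge0}\min(\bka t,T)^{1/2}D(t)$. The
inequalities above give $A_T^2\le\frac12A_T^2+O(1+A_T)$, uniformly in $T$. Hence
$D=O(t^{-1/2})$, and $\|\psi-Qe^{i\Theta}\|_{L^2_\loc}=O(t^{-1/2})$.

Finally we estimate the phase. We have $\|u\|_2^2=\|\Phi\|_2^2+2\Re(\Phi,h)+O(X)$. Apply
$\Pi$ to this identity. The $\om_m$ are distinct and differ from $0$ and from the $2e_l$, so
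the cross terms become $O(X)$. By \eqref{small} and Lemma \ref{lem:comm}(1),
$\Pi\|u\|_2^2=\|Q_j(|z_j|)\|_2^2+O(X)$. Now \eqref{mass} gives
$|s-n^2\be_j|\le O(1/t)+O(X)$. Hence
\[
|\dot\Theta+E|\le|E_j(s)-E|+|\beta_j/z_j|\le O(1/t)+O(X).
\]
An $O(X)$ function has a bounded integral over each interval $[T,2T]$. Thus
$\theta(t)=\Theta(t)+Et=O(\log t)$, and Theorem \ref{th2} is proved. \myendproof

\end{document}
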